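\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\tr}{tr}
\newcommand{\D}{\mathcal D}
\newcommand{\Rl}{R_{\mathrm l}}
\newcommand{\Rr}{R_{\mathrm r}}
\newcommand{\ul}{u_{\mathrm l}}
\newcommand{\ur}{u_{\mathrm r}}

\title[The entanglement Hamiltonian of a gapped chain]
{The entanglement Hamiltonian of a gapped free-fermion chain by an iterative Wiener--Hopf method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the scaling limit of the entanglement Hamiltonian of a long block in every gapped, translation-invariant free-fermion chain of finite range for which this operator is finite. Earlier results on this problem were numerical or heuristic, and suggested a triangular profile. On an explicit fraction of the block the operator agrees with that of a half-infinite chain, up to an exponentially small error. In the middle the triangular law fails, and the limit is given by a Signorini problem on the spectral curve. The limit is found in closed form for the dimerised and Ising chains. We also obtain a necessary and sufficient condition for the lattice Bisognano--Wichmann ansatz to hold at leading order, and a chain which violates it.
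\end{abstract}

\keywords{Entanglement Hamiltonian, Wiener--Hopf Equations, Block Toeplitz Matrices, Signorini Problem}

\maketitle

\section{Introduction}

The restriction of a ground state to a part of a quantum system can be written as a Gibbs state, and the operator in the exponent is called the entanglement Hamiltonian. For a relativistic field in a half-space it is given by the Bisognano--Wichmann theorem \cite{BW}: the energy density is weighted by the distance to the boundary. The same rule is widely used as an ansatz for lattice models \cite{DVZ,GMCD}. On a lattice, however, the operator is known only in special cases, even for free particles \cite{DEFV}. Here we find it for a long block in a gapped chain of free fermions.

To state the problem, let $h(z)$ be an $N\times N$ matrix Laurent polynomial which is Hermitian and invertible for $|z|=1$. Let $P(z)$ be its negative spectral projection, and let $C_n$ be the block Toeplitz matrix with $n\times n$ blocks and symbol $P$. We want the entries of
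\begin{equation}\label{eq:main}
H_n=\log(1-C_n)-\log C_n
\end{equation}
as $n\to\infty$. Our only further assumption is that \eqref{eq:main} makes sense, that is, $0$ and $1$ are never eigenvalues of $C_n$.

For some half-infinite chains the corresponding operator $H_\infty$ is known from corner transfer matrices \cite{PKL}. For a block in the gapless hopping chain, Eisler and Peschel \cite{EP} found the limit by means of a commuting tridiagonal matrix. The closest earlier work on the gapped problem is by Eisler, Di Giulio, Tonni and Peschel \cite{EDTP}. They computed $H_n$ numerically for the dimerised chain. Far from criticality they found a triangular profile, which they explained by joining two copies of $H_\infty$, and nearer to criticality they found a more complicated picture. Related work treats harmonic chains of large mass \cite{GRT} and the massive scalar field on an interval \cite{Bar,AF}. To our knowledge the limit of \eqref{eq:main} has not been determined for any chain with a fixed gap.

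We prove that near the site $xn$, where $0<x<1$, the matrix $H_n/n$ converges to a translation-invariant operator. This operator has the same Bloch vectors as $h$, and its dispersion relation $\beta(x,\cdot)$ is defined in \eqref{eq:beta} in terms of the band structure alone (Theorem~\ref{thm:limit}). There is an explicit number $x_*\in(0,\frac12)$ such that for $x<x_*$ the columns of $H_n$ and $H_\infty$ differ by $O(e^{-cn})$ (Theorem~\ref{thm:ends}). If the spectral curve is connected, the triangular law fails at every $x$ between $x_*$ and $1-x_*$ (Corollary~\ref{cor:triangle}).

The difficulty is that most eigenvalues of $C_n$ are exponentially close to $0$ or $1$. They do not contribute to the entropy, which can be found by factorising a matrix symbol at a fixed value of the spectral parameter \cite{IJK,IMM}, but they dominate \eqref{eq:main}. We use the method of Kisil \cite{Kisil} for triangular Wiener--Hopf systems with exponential factors. It avoids matrix factorisation, solves the problems at the two ends in turn, and shifts the contour to make their coupling small. In our setting the scalar factors are themselves exponentially large, and their competition with the exponential factor produces $x_*$. The argument has four steps:
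\begin{enumerate}
\item Reduction of \eqref{eq:main} to a family of triangular Wiener--Hopf systems.
\item A partial factorisation by a scalar function on the spectral curve.
\item Iteration between the two ends, with uniform estimates.
\item A change of the scalar factor when the coupling is no longer small.
\end{enumerate}
The last step borrows two known devices: the maximum principle for weighted polynomials \cite{ST}, and the dimension count which turns an upper bound for a Bergman kernel into an equality \cite{Berman}. Local temperatures which depend on the momentum were predicted for continuum fields in \cite{ACHP}, by an eikonal argument.

Section~\ref{sec:prelim} introduces the spectral curve and the functions on it which appear in the answer. The iteration is set up in Section~\ref{sec:iter} and estimated in Section~\ref{sec:ends}. Section~\ref{sec:bulk} treats the whole block, and Section~\ref{sec:ex} works out two examples. We close with some questions that remain open.

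\section{Preliminaries}\label{sec:prelim}

A sequence $f\in\ell^2(\mathbb Z;\mathbb C^N)$ is identified with the function $\sum f_jz^j$ on the unit circle $\mathbb T$, and matrix functions act by multiplication. We write $Q=1-P$, and $\chi_I$ for the projection onto $\ell^2(I)$. The subscripts $n$ and $\infty$ stand for $I=[0,n)$ and $I=[0,\infty)$. Operators on $\ell^2(I)$ are extended by zero. The letters $M$ and $c$ denote positive constants independent of $n$, and $e_1,\dots,e_N$ is the standard basis of $\mathbb C^N$.

\subsection{The spectral curve}

We first recall a classical fact.

\begin{thm}[Rellich; see {\cite[\S II.6.1]{Kato}}]
Let a matrix function be holomorphic near a real interval and Hermitian on it. Then its distinct eigenvalue branches and their eigenprojections are holomorphic near the interval, and the eigennilpotents vanish identically.
\end{thm}

Factorise $\det(E-h(z))$ over the field $\mathbb C(z)$. Let $\Sigma$ be the disjoint union of the compact Riemann surfaces of the distinct irreducible factors. Then $z$, $E$ and the eigenprojection $\Pi$ of $h(z)$ belonging to $E$ are meromorphic on $\Sigma$. The rank of $\Pi$ is constant on each component.

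Write $z=e^{i(\theta+iy)}$. By Rellich's theorem there is $\delta_0>0$ such that the \emph{collar} $\{|y|\le\delta_0\}\subset\Sigma$ contains no branch point of $z$ and no pole of $\Pi$. Hence $\Gamma=\{y=0\}$ is a finite union of disjoint analytic closed curves, and $\theta+iy$ is a conformal coordinate near it. We split $\Gamma$ into $\Gamma_+$ and $\Gamma_-$ according to the sign of $E$. Their translates to the level $y=\delta$ are denoted by $\Gamma_\pm^\delta$.

The reflection $(z,E)\mapsto(1/\bar z,\bar E)$ fixes $\Gamma$ pointwise and exchanges $\D=\{|z|<1\}\subset\Sigma$ with $\{|z|>1\}$. The closure of a component of $\D$, together with its reflection, is open and closed in $\Sigma$. So each component of $\Sigma$ contains exactly one component of $\D$.

For a bounded function $\varphi$ on $\Gamma$, let $\Op(\varphi)$ be multiplication by $\sum_{z(p)=z}\varphi(p)\Pi(p)$. For instance, $h=\Op(E)$. With $d\mu=\operatorname{rank}\Pi\,d\theta/2\pi$ we have
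\begin{equation}\label{eq:mu}
\|f\|^2=\frac1{2\pi}\int_\Gamma|\Pi f|^2d\theta,\qquad
\sum_{i=1}^N\langle z^je_i,\Op(\varphi)z^je_i\rangle=\int_\Gamma\varphi\,d\mu .
\end{equation}

Our assumption on $C_n$ is equivalent to the following one:
\begin{equation}\label{eq:A}
\text{every component of $\Sigma$ meets both $\Gamma_+$ and $\Gamma_-$.}
\end{equation}
Indeed, $C_nf=0$ means that $\Pi f=0$ on $\Gamma_-$. Under \eqref{eq:A} this gives $\Pi f=0$ on $\Sigma$, so $f=0$. If instead a component misses $\Gamma_-$, the sum of $\Pi$ over its sheets is a non-zero rational matrix function annihilated by $P$. Clearing denominators gives a null vector of $C_n$ for large $n$. The eigenvalue $1$ is treated by changing $h$ to $-h$.

To remove the poles of $\Pi$ we fix a function $\psi\ge0$. It is the sum of the Green functions of $\Sigma\setminus\Gamma_-$ with poles at those of $\Pi$, counted with multiplicity. It is bounded and continuous on the collar. Off $\Gamma_-$, the function $\log|\Pi f|-\psi$ is subharmonic wherever $f$ is holomorphic.

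\subsection{Harmonic functions on the curve}

Let $w$ be harmonic in $\D$, with $w=0$ on $\Gamma_+$ and $w=1$ on $\Gamma_-$. On $\Gamma$ put $\kappa=\partial_yw$. By Hopf's lemma, $\kappa>0$ on $\Gamma_+$ and $\kappa<0$ on $\Gamma_-$. Define
\begin{equation}\label{eq:xstar}
\varepsilon=\frac2\kappa,\qquad
x_*=\frac12\min_{\pm}\frac{\min_{\Gamma_\pm}|\kappa|}{\max_{\Gamma_\pm}|\kappa|},\qquad
d(x)=\min(x,1-x).
\end{equation}
For $\tau>0$ we also need a function $V=V_\tau\in C^1(\overline\D)$, harmonic in $\D$, such that
\begin{equation}\label{eq:sig}
V=\tau\ \text{ on }\Gamma_-;\qquad
V\ge0,\quad\partial_yV\le1,\quad V(1-\partial_yV)=0\ \text{ on }\Gamma_+ .
\end{equation}
We write $\nu_\tau=\partial_yV_\tau$ on $\Gamma$. This is a Signorini problem, and its regularity is known.

\begin{thm}[\cite{Caf}; see also {\cite[Ch.~9]{PSU}}]\label{thm:caf}
Let $u$ minimise the Dirichlet integral over a half-disc in $\{y>0\}$, among the $H^1$ functions which have the same values on the arc and are non-negative on the diameter. Then $u$ is $C^1$ up to the open diameter, where $\partial_yu\le0$ and $u\,\partial_yu=0$.
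\end{thm}

\begin{lem}\label{lem:V}
Problem \eqref{eq:sig} has a unique solution, with the following properties.
\begin{enumerate}
\item[(a)] $\tau w\le V_\tau\le\tau$, and $V_\tau/\tau$ is non-decreasing in $\tau$.
\item[(b)] $V_\tau=\tau w$ if and only if $\tau\max_{\Gamma_+}\kappa\le1$. There is $T$ with $V_T>0$ on $\Gamma_+$.
\item[(c)] For $s>0$ the set $\{p\in\Gamma_+:V_\tau(p)=0,\ \nu_\tau(p)=s\}$ has measure zero.
\end{enumerate}
\end{lem}

\begin{proof}
Minimise $\frac12\int_\D|\nabla V|^2+\int_{\Gamma_+}V\,d\theta$ over the $H^1$ functions with $V=\tau$ on $\Gamma_-$ and $V\ge0$ on $\Gamma_+$. By \eqref{eq:A} the functional is coercive and strictly convex. The minimiser is harmonic, and truncation shows that $V\le\tau$. Near $\Gamma_+$, Theorem~\ref{thm:caf} applies to $V-y$ and gives \eqref{eq:sig}.

Let $V$ be any solution of \eqref{eq:sig}. Let $W\in C^1(\overline\D)$ be harmonic, with $W\ge\tau$ on $\Gamma_-$, and with $W\ge0$ and $\partial_yW\le1$ on $\Gamma_+$. A negative minimum of $W-V$ would occur at a point of $\Gamma_+$ where $V>0$. There $\partial_y(W-V)\le0$, contrary to Hopf's lemma. Hence $W\ge V$. This proves uniqueness, and it gives $(\tau'/\tau)V_\tau\ge V_{\tau'}$ for $\tau'\le\tau$. The inequality $V_\tau\ge\tau w$ holds on $\Gamma$ and therefore in $\D$. So (a) is proved.

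The first part of (b) follows from uniqueness. For the second, let $v$ be harmonic with $v=0$ on $\Gamma_-$ and $\partial_yv=-1$ on $\Gamma_+$. If $T>\max v$, then $V_T=T-v$.

On the set in (c) the gradient of $V_\tau-sy$ vanishes, since $V_\tau|_{\Gamma_+}$ has a minimum there. Suppose the set has positive measure. The boundary uniqueness theorem for the holomorphic function $(\partial_\theta-i\partial_y)(V_\tau-sy)$ then gives $V_\tau=sy$ on an open set. This equality extends to a whole component of $\D\setminus\{z=0\}$, where $y$ is unbounded. This is a contradiction.
\end{proof}

It follows that $\nu_\tau\le0$ on $\Gamma_-$ and $0\le\nu_\tau\le1$ on $\Gamma_+$. If $p\in\Gamma_+$ and $\nu_\tau(p)<1$, then $V_\tau(p)=0$, and (a) gives
\begin{equation}\label{eq:mono}
\kappa(p)\le\frac{\nu_{\tau'}(p)}{\tau'}\le\frac{\nu_\tau(p)}{\tau}\qquad(0<\tau'\le\tau).
\end{equation}
So for $0<x<1$ the set in the definition
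\begin{equation}\label{eq:beta}
\beta(x,p)=\sup\{\tau>0:\ \nu_\tau(p)<2d(x)\},\qquad p\in\Gamma_+,
\end{equation}
is an interval beginning at $0$. This function is lower semicontinuous and is at most $T$. On $\Gamma_-$ we define $\beta$ as minus the function \eqref{eq:beta} of the chain $-h$.

\subsection{Motivation}

If $h=\sum h_jz^j$, the Hamiltonian $\sum c_j^\dagger h_{j-l}c_l$ has a ground state with one-particle density matrix $P$. Its restriction to $n$ consecutive cells is proportional to $\exp(-\sum c_j^\dagger(H_n)_{jl}c_l)$, see \cite{Peschel}. Chains with pairing terms, such as the fermionic forms of the Ising and XY chains, also lead to \eqref{eq:main} after Nambu doubling.

As in \cite{CH}, we write the logarithm as an integral of resolvents. For $t\ge0$ put
\[
A=Q+e^{t/2}P=\Op(e^{tw/2}),\qquad C_I=\chi_IP\chi_I,\qquad G_I(t)=(\chi_IA^2\chi_I)^{-1},
\]
where the inverse is taken in $\ell^2(I)$. Then
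\begin{equation}\label{eq:var}
\langle g,G_Ig\rangle=\sup_{0\ne f\in\ell^2(I)}\frac{|\langle g,f\rangle|^2}{\|Af\|^2}.
\end{equation}
Hence $0\le G_I\le1$, and $G_I$ increases with $I$. Since $\int_0^\infty(1-s)(1-s+e^ts)^{-1}dt=-\log s$, we have
\begin{equation}\label{eq:log}
-(\log C_I)g=\chi_IQL_Ig,\qquad L_Ig=\int_0^\infty G_I(t)g\,dt .
\end{equation}
For infinite $I$, the spectral theorem shows that this holds whenever the integral converges absolutely, and that $g$ is then in the domain of $\log C_I$. The other term of \eqref{eq:main} is obtained by changing $h$ to $-h$, so it is enough to study $L_I$.

For $g\in\ell^2([0,n))$, the polynomial $f=G_ng$ is determined by
\begin{equation}\label{eq:WH}
\begin{pmatrix}\Phi_-\\ z^{-n}f\end{pmatrix}
=\begin{pmatrix}A^2&-z^n\\ z^{-n}&0\end{pmatrix}
\begin{pmatrix}f\\ \Phi_+\end{pmatrix}-\begin{pmatrix}g\\0\end{pmatrix}.
\end{equation}
The unknowns on the left contain only negative powers of $z$, and those on the right contain only non-negative powers. This is the triangular system of \cite{Kisil}, with matrix entries and with $z^n$ as the exponential factor. We need to solve it for $t$ of order $n$.

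\section{Iterative Wiener--Hopf Solution}\label{sec:iter}

On the curve, $A^2$ becomes the scalar $e^{tw}$. This is the squared modulus of the function $\exp(t(w+i\tilde w)/2)$, which is holomorphic in $\D$; here $\tilde w$ is the harmonic conjugate of $w$. That function is multivalued in general, so it does not give a factorisation of the matrix $A^2$. We only need its modulus, which enters through the next lemma.

\begin{lem}\label{lem:factor}
For $0<\delta\le\delta_0$ there is $M$ with the following property. If $W$ is harmonic in $\D$ and continuous on $\overline\D$, and $f$ is a vector polynomial, then
\[
|\Pi f|^2e^{W}\le M\int_\Gamma|\Pi f|^2e^{W}d\theta\qquad\text{on }\Gamma_+^\delta\cup\Gamma_-^\delta .
\]
The same is true of $f\Pi$ when $f$ is a row polynomial.
\end{lem}

\begin{proof}
The function $|\Pi f|^2e^{W-2\psi}$ is subharmonic in $\D$, so it is at most the Poisson integral of its boundary values. On the compact set $\{y=\delta\}$ both $\psi$ and the Poisson kernel are bounded.
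\end{proof}

Taking $W=\pm tw$, we find that on $\{y=\delta\}$
\begin{equation}\label{eq:factor}
|\Pi f|\le Me^{-tw/2}\|Af\|,\qquad|\Pi f|\le Me^{tw/2}\|A^{-1}f\|,
\end{equation}
with $M$ independent of $t$.

Next we separate the two ends. Let $\Rl$ and $\Rr$ be the orthogonal projections onto $A^{-1}\ell^2((-\infty,0))$ and $A^{-1}\ell^2([n,\infty))$. Put $\ul=-A^{-1}\Phi_-$ and $\ur=-A^{-1}z^n\Phi_+$. The first row of \eqref{eq:WH} reads
\[
Af=A^{-1}g-\ul-\ur .
\]
The support condition on $f$ says that $\Rl Af=\Rr Af=0$. Thus
\begin{equation}\label{eq:coupled}
\ul=\Rl(A^{-1}g-\ur),\qquad\ur=\Rr(A^{-1}g-\ul).
\end{equation}
Each equation is a problem on a half-line, in which the unknown from the other end acts as a forcing term. We solve them alternately, starting from $\ur=0$. The first approximation to $f$ is $G_\infty g=A^{-1}(1-\Rl)A^{-1}g$, and one full cycle is the map
\[
\ur\longmapsto\Rr(1-\Rl)A^{-1}g+\Rr\Rl\ur .
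\]
Put $q=\|\Rl\Rr\|$. On the range of $\Rr$ this map has Lipschitz constant $q^2$, so the iteration converges if $q<1$. By \eqref{eq:coupled}, $G_ng-G_\infty g=-A^{-1}(1-\Rl)\ur$. Therefore
\begin{equation}\label{eq:error}
\|G_ng-G_\infty g\|\le\|\ur\|\le\frac{\|\Rr A^{-1}g\|+q\|g\|}{1-q^2}.
\end{equation}

\section{Convergence near the ends}\label{sec:ends}

We estimate the right-hand side of \eqref{eq:error} by moving the contour. Choose numbers $0<\alpha_0<\min_{\Gamma_+}\kappa$ and $\alpha_1>\max_{\Gamma_+}\kappa$. Then fix $\delta$ so small that
\[
w\ge\alpha_0\delta\ \text{ on }\Gamma_+^\delta\cup\Gamma_-^\delta,\qquad
w\le\alpha_1\delta\ \text{ on }\Gamma_+^\delta .
\]
All constants in this section are independent of $t$ and $j$.

Let $f$ be a polynomial, and let $\phi$ be a finite sum of negative powers of $z$. On $\mathbb T$ the adjoint $\phi^*$ coincides with a row polynomial $\phi^\sharp$. By Cauchy's theorem in the collar,
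\[
2\pi\langle A^{-1}\phi,A^{-1}z^nf\rangle
=\Big(\int_{\Gamma_+^\delta}+\,e^{-t}\int_{\Gamma_-^\delta}\Big)z^n(\phi^\sharp\Pi)(\Pi f)\,d\theta .
\]
By \eqref{eq:factor} and its version for rows, the integrand has modulus at most $Me^{-\delta n+tw}\|A^{-1}\phi\|\,\|A^{-1}f\|$. Since $w\le1$ on $\Gamma_-^\delta$, this gives
\begin{equation}\label{eq:q}
q\le Me^{-\delta(n-\alpha_1t)} .
\end{equation}
Now let $g=z^je$, where $j\ge0$ and $e$ is a unit vector. The same calculation with $z^{-j}e^*$ in place of $\phi^\sharp\Pi$ gives
\begin{equation}\label{eq:far}
\|\Rr A^{-1}g\|\le Me^{-\delta(n-j-\alpha_1t/2)} .
\end{equation}

For large $t$ these bounds are useless, but then $G_Ig$ is itself small. The coefficient $f_j$ of a polynomial is the integral of $z^{-j}\Pi f\,d\theta/2\pi$ over $\{y=\delta\}$. So \eqref{eq:factor} gives $|f_j|\le Me^{\delta j-\alpha_0\delta t/2}\|Af\|$. By \eqref{eq:var},
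\begin{equation}\label{eq:tail}
\|G_Ig\|\le\langle g,G_Ig\rangle^{1/2}\le Me^{-\delta(\alpha_0t/2-j)}\qquad\text{for }I\subset[0,\infty).
\end{equation}
In particular, letting $t\to\infty$ shows that $C_\infty$ is injective. The same holds for $1-C_\infty$. The operator $H_\infty=\log(1-C_\infty)-\log C_\infty$ is therefore defined, and its domain contains every $z^je$.

\begin{thm}\label{thm:ends}
Let $0<x<x_*$. There are $M,c>0$ such that
\[
\|(H_n-\chi_nH_\infty)z^je\|\le Me^{-cn}
\]
for all $n$, all $0\le j\le xn$ and all unit vectors $e$. The mirror statement holds at the right end.
\end{thm}

\begin{proof}
We may assume that $n$ is large. By \eqref{eq:xstar} we can choose $\alpha_0$, $\alpha_1$ and $\tau$ with $2x/\alpha_0<\tau<1/\alpha_1$. If $t\le\tau n$, then
\[
n-\alpha_1t\ge(1-\alpha_1\tau)n,\qquad n-j-\alpha_1t/2\ge(\tfrac12-x)n .
\]
Hence \eqref{eq:error}, \eqref{eq:q} and \eqref{eq:far} give $\|G_ng-G_\infty g\|\le Me^{-cn}$ for these $t$. By \eqref{eq:tail}, the integrals of $\|G_ng\|$ and $\|G_\infty g\|$ over $t\ge\tau n$ are at most $Me^{-\delta(\alpha_0\tau/2-x)n}$. Thus $\|L_ng-L_\infty g\|\le Me^{-cn}$ with a smaller $c$. Now apply \eqref{eq:log} to $h$ and to $-h$. The right end corresponds to the chain $h(1/z)$, which has the same $x_*$ by the reflection of $\Sigma$.
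\end{proof}

\section{Convergence in the whole block}\label{sec:bulk}

From now on $t=n\tau$, and constants may depend on $\tau$. The bound \eqref{eq:q} is useful as long as the slope of $\tau w$ on $\Gamma_+$ is less than $1$, which is the decay rate supplied by $z^n$. Beyond that range we replace $\tau w$ by $V=V_\tau$, whose slope is held at or below $1$. We extend $V$ to $\Sigma$ by reflection, so that it is even in $y$, and put
\[
K=\Gamma_-\cup\{p\in\Gamma_+:V(p)=0\}.
\]
This is the part of $\Gamma$ where $V=\tau w$.

\begin{lem}\label{lem:BW}
For large $n$ and all $f\in\ell^2([0,n))$ we have, on the collar,
\begin{equation}\label{eq:BW}
|\Pi f|^2\le Mn\,e^{-nV}\max(1,|z|)^{2n}\,\|Af\|^2 .
\end{equation}
\end{lem}

\begin{proof}
Let $F=\Pi f$ on the collar of $\Gamma_+$ and $F=e^{t/2}\Pi f$ on the collar of $\Gamma_-$. This is the holomorphic continuation of $\Pi Af$. Put $m=\max_\Gamma|F|$, and consider
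\[
u=\log|\Pi f|^2-2\psi+nV-2n\log^+|z| .
\]
It is subharmonic off $\Gamma$. This includes the points over $z=\infty$, where $z^{-n}f$ is holomorphic. On $\Gamma_+\setminus K$ we have $\nu_\tau=1$, so $V-2\log^+|z|=(V-|y|)+y$ is harmonic across that set. Thus $u$ is subharmonic on $\Sigma\setminus K$. Every component of $\Sigma$ meets $K$, and $u\le\log m^2$ on $K$. Hence $u\le\log m^2$ everywhere. This is \eqref{eq:BW} with $m^2$ in place of $n\|Af\|^2$.

Since $V$ is Lipschitz and $V\ge\tau w$ on $\Gamma$, it follows that $|F|\le Mm$ for $|y|\le1/n$. Cauchy's estimate gives $|\partial_\theta F|\le Mnm$ on $\Gamma$. So $|F|\ge m/2$ on an arc of length $c/n$, and $m^2\le Mn\|Af\|^2$.
\end{proof}

Let $R_n$ be the orthogonal projection onto $A\ell^2([0,n))$, so that $G_n=A^{-1}R_nA^{-1}$. For any real $x$ define the closed set
\[
S_x=\{p\in K:\ \nu_\tau(p)\le2d(x)\}.
\]
The next lemma says that near the site $xn$ the range of $R_n$ contains only Bloch waves from $S_x$.

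\begin{lem}\label{lem:local}
Let $j_n/n\to x\in\mathbb R$, and let $g\in\ell^2(\mathbb Z;\mathbb C^N)$ satisfy $\Pi g=0$ almost everywhere on $S_x$. Then $\|R_nz^{j_n}g\|\to0$.
\end{lem}

\begin{proof}
By density and a partition of unity, we may assume that $\varphi=(\Pi g)^*$ is smooth and is supported in a small arc around a point $p_0\in\Gamma\setminus S_x$. With $F$ as above, we must show that
\[
2\pi\langle z^{j_n}g,Af\rangle=\int_\Gamma\varphi\,z^{-j_n}F\,d\theta
\]
tends to zero uniformly for $\|Af\|=1$. If $p_0\notin K$, then $F$ is exponentially small on the arc, by \eqref{eq:BW}.

Otherwise $\nu_\tau(p_0)>2d(x)$. Since $V\in C^1(\overline\D)$ and $V\ge\tau w$ on $\Gamma$, there is $\eta>0$ such that
\[
V\ge\tau w(p_0)+2(d(x)+2\eta)|y|\qquad\text{near }p_0 .
\]
Take the side $y\ge0$ if $d(x)=x$, and the side $y\le0$ otherwise. On that side \eqref{eq:BW} gives $|z^{-j_n}F|\le M\sqrt n\,e^{-n\eta|y|}$ for large $n$. Extend $\varphi$ off $\Gamma$ by multiplying it by a smooth cut-off function of $y$. As $z^{-j_n}F$ is holomorphic, Stokes' theorem bounds the integral by
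\[
M\sqrt n\int_0^\infty e^{-n\eta y}\,dy=O(n^{-1/2}).\qedhere
\]
\end{proof}

A matching lower bound comes from the rank of $R_n$.

\begin{lem}\label{lem:count}
We have $\liminf_{n\to\infty}n^{-1}\tr G_n(n\tau)\ge\int_{\Gamma_+}(1-\nu_\tau)\,d\mu$.
\end{lem}

\begin{proof}
Since $A^{-2}\ge Q$, we have $\tr G_n\ge Nn-\tr(R_nP)$. Moreover
\[
\frac1n\tr(R_nP)=\int_{\mathbb R}\sum_{i=1}^N\|R_nz^{\lfloor nx\rfloor}Pe_i\|^2\,dx .
\]
By \eqref{eq:BW}, $|F|\le e^{Mn}\|Af\|$ on the collar. Cauchy's estimate for the coefficients of $PAf$ then gives $\|R_nz^jPe_i\|\le Ne^{Mn-\delta_0|j|}$. So the part of the integral outside a sufficiently large fixed interval tends to zero.

The integrand is at most $N$. By Lemma~\ref{lem:local} and \eqref{eq:mu}, its upper limit is at most $\mu(S_x\cap\Gamma_-)$. A point $p\in\Gamma_-$ belongs to $S_x$ for $x$ in an interval of length $1-\nu_\tau(p)$. Hence
\[
\limsup_{n\to\infty}\frac1n\tr(R_nP)\le\int_{\Gamma_-}(1-\nu_\tau)\,d\mu .
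\]
Finally, the flux of $V$ through the boundary of each component of $\D$ is zero, so $\int_\Gamma(1-\nu_\tau)\,d\mu=\mu(\Gamma)=N$.
\end{proof}

We can now integrate over $\tau$.

\begin{thm}\label{thm:limit}
Let $0<x<1$ and $j_n/n\to x$. Then
\[
\frac1n\,z^{-j_n}H_nz^{j_n}\longrightarrow\Op(\beta(x,\cdot))
\]
strongly on $\ell^2(\mathbb Z;\mathbb C^N)$. In particular, for each fixed $l\in\mathbb Z$,
\[
\frac1n(H_n)_{j_n+l,\,j_n}\longrightarrow\frac1{2\pi}\int_\Gamma\beta(x,p)\,\Pi(p)\,z^{-l}\,d\theta .
\]
\end{thm}

\begin{proof}
Take $T$ from Lemma~\ref{lem:V}(b). At $\tau=T$, \eqref{eq:BW} gives $\|Qf\|^2\le\frac12\|Af\|^2$ for large $n$, that is, $\|Qf\|^2\le e^{nT}\|Pf\|^2$. Hence $C_n\ge\frac12e^{-nT}$ and $\|G_n(t)\|\le2e^{nT-t}$. So in operator norm
\begin{equation}\label{eq:trunc}
\frac1nL_n=\int_0^TG_n(n\tau)\,d\tau+O(1/n).
\end{equation}

Put $\tilde G_\tau=z^{-j_n}G_n(n\tau)z^{j_n}$. Let $\Theta_\tau$ be $\Op$ of the indicator function of the set $\{p\in\Gamma_+:\nu_\tau(p)<2d(x)\}$. These projections decrease with $\tau$, and by \eqref{eq:beta}
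\[
\int_0^T\Theta_\tau\,d\tau=Q\Op(\beta(x,\cdot)).
\]
By Lemma~\ref{lem:V}(c), the set defining $\Theta_\tau$ differs from $S_x\cap\Gamma_+$ by a null set. Also $A^{-1}(1-\Theta_\tau)=Q-\Theta_\tau+e^{-n\tau/2}P$. So Lemma~\ref{lem:local} gives
\begin{equation}\label{eq:outside}
\tilde G_\tau(1-\Theta_\tau)\to0\quad\text{strongly, for each }\tau>0 .
\end{equation}
Define
\[
b_n(j)=\frac1n\sum_{i=1}^N\langle z^je_i,L_nz^je_i\rangle,\qquad
b(x)=\int_{\Gamma_+}\beta(x,p)\,d\mu .
\]
Fix $l\in\mathbb Z$ and put $g_i=z^le_i$. From \eqref{eq:trunc}, \eqref{eq:outside} and dominated convergence,
\begin{equation}\label{eq:defect}
b_n(j_n+l)=b(x)-\sum_{i=1}^N\int_0^T\langle\Theta_\tau g_i,(1-\tilde G_\tau)\Theta_\tau g_i\rangle\,d\tau+o(1).
\end{equation}
The integrands are non-negative, so $\limsup b_n(j_n)\le b(x)$.

We next show that $b_n(j_n)\to b(x)$. By Lemma~\ref{lem:count} and Fatou's lemma,
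\[
\liminf_{n\to\infty}\int_0^1b_n(\lfloor ns\rfloor)\,ds
\ge\int_0^T\!\!\int_{\Gamma_+}(1-\nu_\tau)\,d\mu\,d\tau=\int_0^1b(s)\,ds .
\]
The functions $b_n$ are uniformly bounded, and the upper bound above holds at every point of $(0,1)$. It follows that $b_n(\lfloor ns\rfloor)\to b(s)$ in $L^1(0,1)$.

Take $\lambda<1$ close to $1$, and put $n'=\lfloor\lambda n\rfloor$. For $0\le r\le n-n'$ the interval $[r,r+n')$ lies in $[0,n)$. Since $G_I$ increases with $I$, we get $nb_n(j_n)\ge n'b_{n'}(j_n-r)$. Averaging over $r$ shows that $\liminf b_n(j_n)$ is at least $\lambda$ times the mean of $b$ over $[(x-1+\lambda)/\lambda,\,x/\lambda]$. The function $b$ is lower semicontinuous, so letting $\lambda\to1$ gives $\liminf b_n(j_n)\ge b(x)$.

This applies equally to the sequence $j_n+l$, so the integrals in \eqref{eq:defect} tend to zero. As $0\le1-\tilde G_\tau\le1$, we obtain
\[
\int_0^T\|(1-\tilde G_\tau)\Theta_\tau g_i\|^2\,d\tau\to0 .
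\]
Together with \eqref{eq:trunc} and \eqref{eq:outside}, this shows that $n^{-1}z^{-j_n}L_nz^{j_n}$ tends to $Q\Op(\beta(x,\cdot))$ on every basis vector. These operators are uniformly bounded, so the convergence is strong. Since $z^{-j_n}\chi_nz^{j_n}\to1$ strongly, \eqref{eq:log} gives the same limit with $-\log C_n$ in place of $L_n$. Subtracting the result for $-h$ completes the proof.
\end{proof}

The triangular law is the statement that $\beta(x,\cdot)=d(x)\varepsilon$. We can now say where it holds.

\begin{cor}\label{cor:triangle}
We have $0<x_*<\frac12$ and $|\beta(x,\cdot)|\le d(x)|\varepsilon|$. Moreover:
\begin{enumerate}
\item[(a)] If $d(x)\le x_*$, then $\beta(x,\cdot)=d(x)\varepsilon$.
\item[(b)] If $\Sigma$ is connected and $d(x)>x_*$, then $|\beta(x,\cdot)|<d(x)|\varepsilon|$ on an arc of $\Gamma$.
\item[(c)] As $j\to\infty$, the entries of $j^{-1}z^{-j}H_\infty z^j$ tend to those of $\Op(\varepsilon)$. This limit is a multiple of $h$, as the Bisognano--Wichmann ansatz requires, if and only if $E\,\partial_yw$ is constant on $\Gamma$.
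\end{enumerate}
\end{cor}

\begin{proof}
It is enough to consider $\Gamma_+$. Lemma~\ref{lem:V}(c), for small $\tau$, shows that $\kappa$ is not constant there, so $x_*<\frac12$. The bound on $\beta$ follows from \eqref{eq:mono}. If $d(x)\le x_*$, then $V_\tau=\tau w$ for all $\tau\le2d(x)/\kappa(p)$, and this proves (a).

For (b), change $h$ to $-h$ if necessary, so that the minimum in \eqref{eq:xstar} is attained on $\Gamma_+$. There are then an arc and a number $\tau'$ such that $1/\max_{\Gamma_+}\kappa<\tau'<2d(x)/\kappa(p)$ on the arc. If $\beta(x,p)\le\tau'$ there is nothing to prove. Otherwise $V_{\tau'}(p)=0$. The harmonic function $V_{\tau'}-\tau'w$ is non-negative and not identically zero, and $\D$ is connected. So Hopf's lemma gives $\nu_{\tau'}(p)>\tau'\kappa(p)$. By \eqref{eq:mono},
\[
\beta(x,p)\le\frac{2d(x)\tau'}{\nu_{\tau'}(p)}<\frac{2d(x)}{\kappa(p)} .
\]

For (c), take $n=\lfloor2j/x_*\rfloor$ and combine (a) with Theorems~\ref{thm:ends} and~\ref{thm:limit}.
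\end{proof}

By (b) and (c), the constant $x_*$ in Theorem~\ref{thm:ends} cannot be increased when $\Sigma$ is connected.

\section{Examples}\label{sec:ex}

The first example is the fermionic chain studied numerically in \cite{EDTP}, for which \eqref{eq:sig} can be solved explicitly. In the second, the condition of Corollary~\ref{cor:triangle}(c) fails. Both have the form
\[
h(z)=\begin{pmatrix}0&r(1/z)\\ r(z)&0\end{pmatrix},\qquad E^2=r(z)r(1/z),
\]
where $r$ is a real polynomial. The map $E\mapsto-E$ sends $w$ to $1-w$ and $\beta$ to $-\beta$.

\begin{ex}
The dimerised chain has $r(z)=J_1-J_2z$, with $J_1\ne J_2$ positive. The transverse Ising chain has the same spectral curve, and hence the same $\beta$. Put $a=|J_1-J_2|$ and $b=J_1+J_2$. The function $E$ maps $\D$ conformally onto the sphere cut along $[-b,-a]$ and $[a,b]$. We have $y=2\log|E|+O(1)$ at infinity, and on the cuts
\begin{equation}\label{eq:jac}
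\Big|\frac{d\theta}{dE}\Big|=\frac{2|E|}{\sqrt{(E^2-a^2)(b^2-E^2)}} .
\end{equation}
Let $\mathbf K$ be the complete elliptic integral of the first kind with modulus $a/b$. Then
\[
w=\frac b{2\mathbf K}\operatorname{Re}\int_E^a\frac{ds}{\sqrt{(a^2-s^2)(b^2-s^2)}},
\]
and so
\[
\kappa=\frac b{4\mathbf KE},\qquad\Op(\varepsilon)=\frac{8\mathbf K}b\,h,\qquad x_*=\frac a{2b}.
\]
Thus the Bisognano--Wichmann ansatz holds at leading order for the half-infinite chain, in agreement with the corner transfer matrix results \cite{PKL,EDTP}.

For $a<\gamma<b$ put
\[
U(E)=2\operatorname{Re}\int_b^E\sqrt{\frac{s-\gamma}{(s+a)(s^2-b^2)}}\,ds,\qquad
\tau(\gamma)=2\int_{-a}^\gamma\sqrt{\frac{\gamma-s}{(s+a)(b^2-s^2)}}\,ds .
\]
The first root is cut along $[-b,-a]$ and $[\gamma,b]$, and behaves like $1/s$ at infinity. It is imaginary on these cuts and positive between them. Therefore $U$ is single-valued, equals $-\tau(\gamma)$ on $[-b,-a]$, vanishes on $[\gamma,b]$, and is negative on $[a,\gamma)$. On $[a,\gamma)$ we have $\partial_yU=0$ by symmetry. On $[\gamma,b]$, \eqref{eq:jac} gives $\partial_yU=\sqrt{(E-\gamma)(E-a)}/E$.

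Hence $V=y-U$ is bounded and solves \eqref{eq:sig} with $\tau=\tau(\gamma)$, and on $\Gamma_+$
\[
\nu_{\tau(\gamma)}=1-\frac{\sqrt{(E-\gamma)_+(E-a)}}{E}.
\]
The function $\tau(\gamma)$ increases from $\tau(a)=4\mathbf Ka/b=1/\max\kappa$. With $\xi=|1-2x|$ and $a<E<b$, definition \eqref{eq:beta} now gives
\begin{equation}\label{eq:ssh}
\beta(x,E)=
\begin{cases}
\dfrac{4\mathbf K}{b}(1-\xi)E,&\xi\ge1-a/E,\\[3mm]
\tau\Big(E-\dfrac{\xi^2E^2}{E-a}\Big),&\xi<1-a/E .
\end{cases}
\end{equation}
The limit of $H_n/n$ has the symbol $\beta(x,|E|)\,h/|E|$.

So the triangular law holds on exactly the fraction $|J_1-J_2|/(J_1+J_2)$ of the block. This fraction tends to $1$ for strong dimerisation and to $0$ at criticality, which accounts for the two regimes seen in \cite{EDTP}. For $x_*<d(x)<\frac12$ the symbol agrees with that of $d(x)\Op(\varepsilon)$ on an arc, but not on the whole circle. It is therefore not analytic, and the limiting couplings do not decay exponentially, although the chain has a gap.

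As a check, put $a=0$ and $b=2$ formally in \eqref{eq:ssh}, and expand $\tau$ in a power series. With $u=4x(1-x)$, the nearest-neighbour amplitude becomes $\frac\pi2u\;{}_3F_2(\frac14,\frac12,\frac34;1,2;u^2)$. This is the formula of \cite{EP} for the gapless chain, normalised for a block of $2n$ sites.
\end{ex}

\begin{ex}
Let $r(z)=(1-k_1z)(1-k_2z)(1-k_3z)$ with $0<k_1<k_2<k_3<1$. The curve $\Sigma$ is hyperelliptic of genus $3$, with branch points $0$, $\infty$ and $k_i^{\pm1}$. By reflection, the differential $-2\partial_zw\,dz$ extends holomorphically to $\Sigma$. It therefore equals $s(z)\,dz/(zE)$, where $s$ is a combination of $z^{-1}$, $1$ and $z$. On $\Gamma$ we have $\kappa=s/E$. So $s$ is positive on $\mathbb T$, and it is even in $\theta$ because $r$ is real.

The branch points are fixed by $E\mapsto-E$, so $w=\frac12$ at both $k_1$ and $k_2$. Since $E^2>0$ between these points,
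\[
\int_{k_1}^{k_2}\frac{s(z)\,dz}{z|E|}=0 .
\]
Hence $s$ has a zero $\rho\in(k_1,k_2)$, and for some $c>0$
\[
\Op(\varepsilon)=\frac{c\,h(z)}{(1-\rho z)(1-\rho/z)} .
\]
This has a pole at $z=\rho$. The leading part of $H_\infty$ thus has infinite range. It is not the distance-weighted form of $h$, nor of any other translation-invariant Hamiltonian of finite range.
\end{ex}

\section{Conclusion}

We have found the scaling limit of the entanglement Hamiltonian of a block in a gapped free-fermion chain of finite range. While the slope of the scalar factor stays below the rate of the exponential factor, the Wiener--Hopf iteration separates the two ends with an exponentially small error. This gives the triangular law on the outer parts of the block. Where the slope reaches that rate it saturates, and the Signorini problem \eqref{eq:sig} gives the profile in the middle.

In the middle we have obtained only the leading order, with no rate of convergence. The transition near $x_*$ would need a finer analysis. We have not treated harmonic chains, where the eigenprojections are not orthogonal, or gapless chains, where $\Gamma_+$ and $\Gamma_-$ touch. The check in Example~1 suggests that \eqref{eq:beta} remains valid without a gap.

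\begin{thebibliography}{99}

\bibitem{ACHP} R.~E. Arias, H. Casini, M. Huerta and D. Pontello, \emph{Anisotropic Unruh temperatures}, Phys. Rev. D 96 (2017), 105019; arXiv:1707.05375.

\bibitem{AF} R.~E. Arias and D. Fondevila, \emph{Modular Hamiltonian and modular flow of a massive scalar in an interval}, arXiv:2611.21739.

\bibitem{Bar} M.~A. Baranov, \emph{Reduced density matrix and entanglement Hamiltonian for a free real scalar field on an interval}, arXiv:2412.13777.

\bibitem{Berman} R.~J. Berman, \emph{Bergman kernels and equilibrium measures for line bundles over projective manifolds}, Amer. J. Math. 131 (2009), 1485--1524.

\bibitem{BW} J.~J. Bisognano and E.~H. Wichmann, \emph{On the duality condition for a Hermitian scalar field}, J. Math. Phys. 16 (1975), 985--1007.

\bibitem{Caf} L.~A. Caffarelli, \emph{Further regularity for the Signorini problem}, Comm. Partial Differential Equations 4 (1979), 1067--1075.

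\bibitem{CH} H. Casini and M. Huerta, \emph{Reduced density matrix and internal dynamics for multicomponent regions}, Class. Quantum Grav. 26 (2009), 185005.

\bibitem{DEFV} M. Dalmonte, V. Eisler, M. Falconi and B. Vermersch, \emph{Entanglement Hamiltonians: from field theory to lattice models and experiments}, Ann. Phys. (Berlin) 534 (2022), 2200064; arXiv:2202.05045.

\bibitem{DVZ} M. Dalmonte, B. Vermersch and P. Zoller, \emph{Quantum simulation and spectroscopy of entanglement Hamiltonians}, Nature Phys. 14 (2018), 827--831.

\bibitem{EDTP} V. Eisler, G. Di Giulio, E. Tonni and I. Peschel, \emph{Entanglement Hamiltonians for non-critical quantum chains}, J. Stat. Mech. (2020), 103102; arXiv:2007.01804.

\bibitem{EP} V. Eisler and I. Peschel, \emph{Analytical results for the entanglement Hamiltonian of a free-fermion chain}, J. Phys. A 50 (2017), 284003.

\bibitem{GRT} F. Gentile, A. Rotaru and E. Tonni, \emph{Entanglement Hamiltonian of two disjoint blocks in the harmonic chain}, arXiv:2503.19644.

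\bibitem{GMCD} G. Giudici, T. Mendes-Santos, P. Calabrese and M. Dalmonte, \emph{Entanglement Hamiltonians of lattice models via the Bisognano--Wichmann theorem}, Phys. Rev. B 98 (2018), 134403.

\bibitem{IJK} A.~R. Its, B.-Q. Jin and V.~E. Korepin, \emph{Entanglement in the XY spin chain}, J. Phys. A 38 (2005), 2975--2990.

\bibitem{IMM} A.~R. Its, F. Mezzadri and M.~Y. Mo, \emph{Entanglement entropy in quantum spin chains with finite range interaction}, Comm. Math. Phys. 284 (2008), 117--185.

\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.

\bibitem{Kisil} A.~V. Kisil, \emph{An iterative Wiener--Hopf method for triangular matrix functions with exponential factors}, SIAM J. Appl. Math. 78 (2018), 45--62; arXiv:1703.08412.

\bibitem{Peschel} I. Peschel, \emph{Calculation of reduced density matrices from correlation functions}, J. Phys. A 36 (2003), L205--L208.

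\bibitem{PKL} I. Peschel, M. Kaulke and \"O. Legeza, \emph{Density-matrix spectra for integrable models}, Ann. Phys. (Leipzig) 8 (1999), 153--164.

\bibitem{PSU} A. Petrosyan, H. Shahgholian and N. Uraltseva, \emph{Regularity of Free Boundaries in Obstacle-Type Problems}, Amer. Math. Soc., 2012.

\bibitem{ST} E.~B. Saff and V. Totik, \emph{Logarithmic Potentials with External Fields}, Springer, 1997.

\end{thebibliography}

\end{document}
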